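\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathcal E}
\newcommand{\les}{\lessapprox}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Klein--Gordon--Schr\"odinger system with non-decaying data]{Global existence for the Klein--Gordon--Schr\"odinger system\\ in the plane with non-decaying data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Klein--Gordon--Schr\"odinger system with Yukawa coupling is globally well-posed in $\RR^2$ for arbitrary initial data that are bounded together with their derivatives. No decay, periodicity, or smallness is assumed, and the meson mass may vanish. All derivatives of the solution grow at most like $e^{Ct^2}$, and spatial almost periodicity is preserved.
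\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

We study the Klein--Gordon--Schr\"odinger (KGS) system
\begin{align}\label{kgs}
\begin{split}
&i\partial_t u+\Delta u+nu=0,\\
&\partial_t^2 n-\Delta n+\kappa n=|u|^2
\end{split}
\end{align}
in the whole plane $\RR^2$. The complex-valued function $u$ is a nucleon field, the real-valued function $n$ is a meson field, and $\kappa\ge0$ is the square of the meson mass. For $\kappa=0$, this is the wave--Schr\"odinger system. We prescribe
\begin{equation}\label{data}
(u,n,\partial_t n)|_{t=0}=U_0=(u_0,n_0,n_1),
\end{equation}
where $U_0$ is smooth and all its derivatives are bounded. Examples include finite sums of plane waves with arbitrary amplitudes and wave vectors, as well as profiles with no spatial structure. The mass $\int|u|^2$ and the energy of such data are in general infinite.

For decaying data, the theory of \eqref{kgs} is classical. Global solutions were constructed by Fukuda and Tsutsumi~\cite{FT}, Baillon and Chadam~\cite{BC}, and Hayashi and von Wahl~\cite{HW}; see also \cite{OT} for general domains and \cite{GP} for the growth of Sobolev norms. Colliander, Holmer, and Tzirakis~\cite{CHT} showed that in three dimensions the conservation of mass suffices for global existence, and Pecher~\cite{P} treated rough data in dimensions two and three. In all of these works, the mass is finite.

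Much less is known about Schr\"odinger dynamics without decay. The global problem for bounded data was put forward by Dodson, Soffer, and Spencer~\cite{DSS}, who obtained global solutions on the lattice $\mathbb Z$ and, for a regularized nonlinearity, on the line. A local theory for almost periodic data is due to Oh~\cite{O}. The cubic Schr\"odinger equation on the line was recently settled by Kotani, Wang, Xu, and Zhang~\cite{KWXZ} and, in the defocusing case at lower regularity, by Klaus~\cite{Kl}. The corresponding result for the KdV equation is due to Wang~\cite{W}. These three theorems are one-dimensional and rest on complete integrability, while the global result on the line in \cite{DSS} uses a smoothing in the nonlinearity and the positivity of the energy density.

In the present paper, we solve the bounded data problem for \eqref{kgs}. Here the space dimension is two, the interaction is attractive and not regularized, and only the conservation laws for mass and energy are used. To our knowledge, no global result for \eqref{kgs} with general non-decaying data was available, even on the line. We do not treat \eqref{kgs} in $\RR^3$ or the cubic Schr\"odinger equation in $\RR^2$.

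There are two obstacles. The first one is the attraction. The energy density contains the term $-n|u|^2$, which is usually controlled by the mass. A disc of radius $R$ contains mass of order $R^2$, and if all of it fell to one point, it would release energy of order at least $R^4$. To exclude this, we use that mass has to travel in order to concentrate, and that travel costs kinetic energy. Heuristically, assembling a mass $M$ in unit time from a bounded density in $\RR^d$ costs $M^{1+2/d}$, while the resulting clump releases at least $M^2$. Thus $d=2$ is the borderline dimension. We turn this into a Gr\"onwall inequality that loses only a logarithm, which bounds the energy in a disc of radius $R$ by $R^2e^{Ct\sqrt{\log R}}$.

The second obstacle is the infinite speed of propagation. The energy flux involves $\partial_tu$, so the local energy estimate requires that the solution essentially contain no frequencies above $R$. The bounds $\|u\|_\infty,\|n\|_\infty\lesssim R^{1+}$, which follow from the energy, lead exactly to the frequency $R$, with no room to spare. We gain a power of $R$ from the trace of $|u|^2$ on backward light cones, which gives $\|\partial_tn\|_\infty\lesssim R^{7/4+}$. An induction on the number of time derivatives then shows that the time frequency of $u$ is at most $R^{7/4+}$, and so its spatial frequency is in effect at most $R^{7/8+}$.

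Several of our tools come from earlier work. Local energy estimates on a scale that exceeds the distance traveled were introduced for infinite particle systems by Fritz and Dobrushin~\cite{FD}; see also \cite{CMP,DSS}. Uniformly local norms defined by translated weights are standard for dissipative equations~\cite{MS}. Matching the width of the weight to a frequency cut-off is an idea of Bourgain~\cite{B}. Lemma~\ref{Ltransport} is an elementary version of the fact that kinetic energy controls the transport distance~\cite{BB}. Estimating time derivatives in place of powers of the Laplacian goes back to Kato~\cite{K} and was used for the growth of Sobolev norms in~\cite{PTV}.

The paper is organized as follows. Section~\ref{sec2} contains the notation, the main result (Theorem~\ref{Tmain}), and some calculus inequalities. Section~\ref{sec3} provides weighted estimates for the linear equations, including the transport inequality. In Section~\ref{sec4}, we truncate the data and show that all derivatives of the solution are controlled polynomially by a low norm. In Section~\ref{sec5}, we bound this low norm uniformly in the truncation, prove uniqueness, and pass to the limit.

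\section{Preliminaries and Main Results}\label{sec2}

\subsection{Basic Notation}
We write $\|\cdot\|_p$ for the norm in $L^p(\RR^2)$ and set $\|f\|_{C^m}=\sum_{|\alpha|\le m}\|\partial^\alpha f\|_\infty$, where $\partial^\alpha$ is a spatial derivative. The space $C_b^\infty$ consists of the functions for which all these norms are finite. We abbreviate $\rho=|u|^2$. The constants $C$ may depend on $\kappa$, on the number of derivatives under consideration, and on an upper bound for finitely many of the norms $\|U_0\|_{C^m}$.

Fix a radial $\varphi\in C_c^\infty(\RR^2)$ with $\varphi=1$ for $|\xi|\le1$ and $\varphi=0$ for $|\xi|\ge2$. Let $P_{\le N}$ be the Fourier multiplier with the symbol $\varphi(\xi/N)$, and let
\[
P_N=P_{\le N}-P_{\le N/2},\qquad f_{\le N}=P_{\le N}f,\qquad f_{>N}=f-f_{\le N}.
\]
In $P_N$, the number $N$ is always dyadic.

For $L\ge1$ and $y\in\RR^2$, define
\[
\theta_{L,y}(x)=\exp\Bigl(-\sqrt{1+|x-y|^2/L^2}\Bigr),\qquad
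\|f\|_{(L)}=\sup_{y\in\RR^2}\|\theta_{L,y}f\|_2 .
\]
Since $|\nabla\theta_{L,y}|\le\theta_{L,y}/L$, the weight changes by at most the factor $e^{r/L}$ over a distance $r$. The norm $\|\cdot\|_{(L)}$ is translation invariant.

\subsection{The notion of solution and the main result}

\begin{Definition}
A \emph{smooth bounded solution} on an interval $J\ni0$ is a pair $(u,n)\in C^\infty(J\times\RR^2)$, with $n$ real-valued, that satisfies \eqref{kgs}--\eqref{data} and whose space-time derivatives of all orders, including order zero, are bounded on $J'\times\RR^2$ for every compact $J'\subset J$. We write $U=(u,n,\partial_tn)$.
\end{Definition}

\begin{Theorem}[Global well-posedness]\label{Tmain}
Let $\kappa\ge0$ and $U_0\in C_b^\infty$, with $n_0$ and $n_1$ real-valued. Then \eqref{kgs}--\eqref{data} has a unique smooth bounded solution on $\RR$. For all $j$ and $\alpha$, it satisfies
\begin{equation}\label{growth}
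\|\partial_t^j\partial^\alpha u(t)\|_\infty+\|\partial_t^j\partial^\alpha n(t)\|_\infty\le Ce^{Ct^2},\qquad t\in\RR .
\end{equation}
If $\widetilde U$ is the solution with another such datum $\widetilde U_0$, then for all $T>0$ and $m\ge0$,
\begin{equation}\label{stab}
\sup_{|t|\le T}\|U(t)-\widetilde U(t)\|_{C^m}\le C\|U_0-\widetilde U_0\|_{C^1}^{1/2},
\end{equation}
where $C$ depends on $\kappa$, $T$, $m$, and an upper bound for finitely many of the norms $\|U_0\|_{C^k}$ and $\|\widetilde U_0\|_{C^k}$.
\end{Theorem}

Data independent of $x_2$ yield the same theorem on the line. Solutions need not be bounded in time, as the example $u=e^{it^3/6}$, $n=t^2/2$ with $\kappa=0$ shows. We do not know whether the rate in \eqref{growth} is optimal.

\begin{Corollary}\label{Cap}
If, in addition, $U_0$ is Bohr almost periodic with frequencies in an additive subgroup $G\subset\RR^2$, then the same is true of $U(t)$ for every $t\in\RR$.
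\end{Corollary}

\subsection{Auxiliary results}

\begin{Lemma}\label{Lnorm}
Let $1\le L\le L'$, $N\ge1$, and $m\ge2$. Then
\begin{gather}
\|f\|_{L^2(B(y,L))}\le C\|f\|_{(L)}\le CL\|f\|_\infty,\qquad
\|f\|_{(L)}\le\|f\|_{(L')}\le C\frac{L'}{L}\|f\|_{(L)},\label{window}\\
\|K*f\|_{(L)}\le\|K\|_1\|f\|_{(L)},\qquad \|P_{\le N}f\|_\infty\le CN\|f\|_{(L)},\label{bern}\\
\|\nabla f\|_{(L)}\le CN\|f\|_{(L)}+C_mLN^{1-m}\|f\|_{C^m},\label{gradient}\\
\|[P_N,V]f\|_{(L)}\le CN^{-1}\|\nabla V\|_\infty\|f\|_{(L)}.\label{comm}
\end{gather}
Moreover, for every unit square $Q$ and $N\ge2$,
\begin{equation}\label{BG}
\|f\|_{L^\infty(Q)}\le C\sqrt{\log N}\,\|f\|_{H^1(Q)}+CN^{-1}\|f\|_{W^{1,\infty}(Q)}.
\end{equation}
The constants in this lemma are absolute, except that $C_m$ depends on $m$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{Lnorm}]
The bounds \eqref{window} follow from the definition and a covering of the plane by squares of side $L$. The first inequality in \eqref{bern} follows from Minkowski's inequality and translation invariance. For the second one, apply the Cauchy--Schwarz inequality on unit squares and note that the kernel $K_N$ of $P_{\le N}$ satisfies $\sum_Q\|K_N\|_{L^2(Q)}\le CN$.

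For \eqref{gradient}, split $f=f_{\le N}+f_{>N}$ and use $\|\nabla f_{>N}\|_\infty\le C_mN^{1-m}\|f\|_{C^m}$. If $K$ is the kernel of $P_N$, then $|[P_N,V]f|\le\|\nabla V\|_\infty\,(|x||K|)*|f|$, which gives \eqref{comm}.

Finally, \eqref{BG} is the Brezis--Gallou\"et inequality~\cite{BG}. Extend $f$ to a compactly supported function with comparable $H^1$ and $W^{1,\infty}$ norms, and use $\|f_{\le N}\|_\infty\le C\sqrt{\log N}\|f\|_{H^1}$ and $\|f_{>N}\|_\infty\le CN^{-1}\|\nabla f\|_\infty$.
\end{proof}

We also need three classical inequalities for functions of time.

\begin{Lemma}\label{Ltime}
Let $I$ be a compact interval of length at least $t_0>0$, and let $k\ge1$. For smooth functions $f,g$ on $I$,
\begin{align}
\|fg\|_{H^{k-1}}&\le C\bigl(\|f\|_{L^\infty}\|g\|_{H^{k-1}}+\|g\|_{L^\infty}\|f\|_{H^{k-1}}\bigr),\label{moser1}\\
\|(fg)^{(k)}-fg^{(k)}\|_{L^2}&\le C\bigl(\|f'\|_{L^\infty}\|g\|_{H^{k-1}}+\|g\|_{L^\infty}\|f\|_{H^k}\bigr).\label{moser2}
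\end{align}
If $F$ is a smooth function on $I$ with values in a Banach space and $M_j=\sup_I\|F^{(j)}\|$, then
\begin{equation}\label{LK}
M_1\le C\bigl(M_0^{1-1/k}M_k^{1/k}+M_0\bigr).
\end{equation}
The constants depend only on $k$ and $t_0$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{Ltime}]
By subdivision, we may assume that $t_0\le|I|\le2t_0$. The Moser estimate \cite[Chapter~13, Section~3]{T} and an extension operator give
\[
\|f^{(a)}g^{(b)}\|_{L^2}\le C\bigl(\|f\|_{L^\infty}\|g\|_{H^{a+b}}+\|g\|_{L^\infty}\|f\|_{H^{a+b}}\bigr).
\]
This implies \eqref{moser1}, and applied to the pair $f',g$ it implies \eqref{moser2}. The bound \eqref{LK} is the Landau--Kolmogorov inequality on an interval, applied to the composition of $F$ with linear functionals of norm one.
\end{proof}

\section{Linear equations in the whole plane}\label{sec3}

In this section, $w$ and $\phi$ are smooth functions on $[0,t]\times\RR^2$ that are bounded together with their derivatives, and $V$ and $\phi$ are real-valued. We write
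\[
[\phi]_L=\|\phi\|_{(L)}+\|\nabla\phi\|_{(L)}+\|\partial_t\phi\|_{(L)} .
\]

\begin{Lemma}\label{Llinear}
Let $L\ge1$. If $i\partial_tw+\Delta w+Vw=F$, then
\begin{equation}\label{schr}
\|w(t)\|_{(L)}\le\|w(0)\|_{(L)}+\frac2L\int_0^t\|\nabla w\|_{(L)}\,ds+\sup_y\int_0^t\|\theta_{L,y}F\|_2\,ds.
\end{equation}
If $\partial_t^2\phi-\Delta\phi+\kappa\phi=F$, then
\begin{equation}\label{kg}
[\phi]_L(t)\le Ce^{(2+\kappa)t}\Bigl([\phi]_L(0)+\sup_y\int_0^t\|\theta_{L,y}F\|_2\,ds\Bigr).
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{Llinear}]
Let $\theta=\theta_{L,y}$. Since $V$ is real,
\begin{equation}\label{mass}
\frac{d}{dt}\|\theta w\|_2^2=2\im\int\nabla(\theta^2)\cdot\bar w\nabla w\,dx+2\im\int\theta^2\bar wF\,dx .
\end{equation}
Together with $|\nabla(\theta^2)|\le2\theta^2/L$, this gives \eqref{schr}. Next, let $Y^2=\int\theta^2(|\partial_t\phi|^2+|\nabla\phi|^2+\phi^2)\,dx$. Then
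\[
\frac{d}{dt}Y^2=-2\int\nabla(\theta^2)\cdot\partial_t\phi\nabla\phi\,dx+2\int\theta^2\bigl((1-\kappa)\phi+F\bigr)\partial_t\phi\,dx
\le(3+\kappa)Y^2+2\|\theta F\|_2Y,
\]
and \eqref{kg} follows.
\end{proof}

The next lemma limits the concentration of mass in terms of the kinetic energy. The bound does not involve the potential.

\begin{Lemma}[Transport inequality]\label{Ltransport}
Let $i\partial_tw+\Delta w+Vw=0$ and $\theta=\theta_{L,y}$. If $g=g(x)$ is a Lipschitz function with $0\le g\le\lambda L$ and $|\nabla g|\le\lambda$, then
\[
\|\theta gw(t)\|_2\le\|\theta gw(0)\|_2+4\lambda\int_0^t\|\theta\nabla w\|_2\,ds.
\]
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{Ltransport}]
The assumptions imply $|\nabla(\theta g)|\le2\lambda\theta$. Using \eqref{mass} with $\theta g$ in place of $\theta$, we get
\[
\frac{d}{dt}\|\theta gw\|_2^2\le8\lambda\|\theta gw\|_2\|\theta\nabla w\|_2 .\qedhere
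\]
\end{proof}

\section{The KGS system with truncated data}\label{sec4}

For $\ell\ge1$, consider \eqref{kgs} with the initial datum
\begin{equation}\label{trunc}
U|_{t=0}=\varphi(\cdot/\ell)\,U_0 .
\end{equation}
Its $C^m$ norms are bounded uniformly in $\ell$. The system is semilinear, and $H^m(\RR^2)$ is an algebra for $m\geq2$. The contraction principle in $H^m\times H^m\times H^{m-1}$ thus gives a unique maximal solution, which belongs to $C^\infty([0,T^*),H^m)$ for every $m$. By the Moser and Gr\"onwall inequalities,
\begin{equation}\label{blowup}
T^*<\infty\quad\Longrightarrow\quad\sup_{0\le t<T^*}\bigl(\|u\|_\infty+\|n\|_\infty\bigr)=\infty .
\end{equation}
From now on, $(u,n)$ denotes this solution unless stated otherwise, and \emph{all constants are independent of $\ell$}.

The following theorem gives bounds for all derivatives. Two features of it are important below: the dependence on $\Gamma$ is polynomial, and the exponent is linear in the number of derivatives.

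\begin{Theorem}\label{Tpoly}
Let $\tau<T^*$ and $\Gamma\ge\max\{2,e^{(3+\kappa)\tau}\}$. Suppose that $\|u\|_\infty+\|n\|_\infty+\|\nabla n\|_\infty\le\Gamma$ on $[0,\tau]$. Then, for all $j$ and $\alpha$,
\[
\|\partial_t^j\partial^\alpha u\|_\infty+\|\partial_t^j\partial^\alpha n\|_\infty\le C_{j,\alpha}\Gamma^{52(1+j+|\alpha|)}\qquad\text{on }[0,\tau].
\]
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{Tpoly}]
Note that $(1+\tau)e^{(2+\kappa)\tau}\le\Gamma$. Define
\[
a_N=\sup_{[0,\tau]}\|P_Nu\|_{(N^2)},\qquad S_N=\sum_{K\ge N}a_K .
\]
Since $u$ belongs to all Sobolev spaces, $a_N$ decays faster than any power of $N$, at a rate that may depend on $\ell$. By \eqref{window}, we have $\|P_Ku\|_{(N^2)}\le Ca_K$ for $K\ge N/64$. The Littlewood--Paley pieces of the data are bounded in $\|\cdot\|_{(N^2)}$, together with their gradients, by $C_sN^{-s}$ for every $s\geq2$.

Let $N\ge2^7\Gamma$. The product of two functions with frequencies in $\{|\xi|\le N/8\}$ is annihilated by $P_N$. Hence,
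\[
P_N\rho=P_N\bigl(\bar u_{>N/16}\,u+\bar u_{\le N/16}\,u_{>N/16}\bigr),
\qquad\text{so that}\qquad
\|P_N\rho\|_{(N^2)}\le C\Gamma S_{N/8}.
\]
Applying \eqref{kg} to $P_Nn$, we find
\[
N\|P_Nn\|_{(N^2)}\le C\|\nabla P_Nn\|_{(N^2)}\le C_s\Gamma N^{-s}+C\Gamma^2S_{N/8}.
\]
Summing over the dyadic frequencies, we obtain, for $N\ge2^{10}\Gamma$,
\begin{equation}\label{ntail}
\|n_{>N/16}\|_{(N^2)}\le C_s\Gamma N^{-s}+C\Gamma^2N^{-1}S_{N/64}.
\end{equation}
The function $w=P_Nu$ solves
\[
i\partial_tw+\Delta w+n_{\le N/16}\,w=-[P_N,n_{\le N/16}]\,u_{>N/16}-P_N(n_{>N/16}\,u).
\]
We apply \eqref{schr} with $L=N^2$. The flux term is at most $C\Gamma N^{-1}a_N$ by \eqref{bern}, and the right-hand side is estimated by \eqref{comm} and \eqref{ntail}. This gives
\begin{equation}\label{recursion}
a_N\le C_s\Gamma^3N^{-s}+C\Gamma^4N^{-1}S_{N/64},\qquad N\ge2^{10}\Gamma .
\end{equation}

Fix $s\ge2$ and a dyadic $N_1\in[D\Gamma^4,2D\Gamma^4)$, where $D\ge2^{10}$ is chosen below. The number $\mathcal A=\sup_{N\ge N_1}(N/N_1)^sa_N$ is finite. For $K<N_1$, we have $a_K\le C\Gamma N_1^2$ by \eqref{window}. Thus, for $N\ge N_1$,
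\[
S_{N/64}\le C_s(N/N_1)^{-s}(\mathcal A+\Gamma N_1^2).
\]
Inserting this in \eqref{recursion} yields $\mathcal A\le C_s+C_sD^{-1}(\mathcal A+\Gamma N_1^2)$. We take $D$ large, depending on $s$, and conclude that $\mathcal A\le C_s\Gamma^9$. By \eqref{bern},
\[
\|P_Nu\|_\infty\le C_s\Gamma^{9+4s}N^{1-s},\qquad N\ge N_1 .
\]
Choosing $s=m+2$ and using $\|u\|_\infty\le\Gamma$ for the lower frequencies, we arrive at $\|u\|_{C^m}\le C_m\Gamma^{4m+17}$.

It follows that $\|\rho\|_{C^m}\le C_m\Gamma^{4m+34}$. The estimate \eqref{kg} for $\partial^\alpha n$ with $L=1$ and the Sobolev inequality then give $\|U\|_{C^m}\le C_m\Gamma^{4m+44}$. By \eqref{kgs}, the functions $\partial_t^j\partial^\alpha u$ and $\partial_t^j\partial^\alpha n$ are polynomials in the spatial derivatives of $u$, $\bar u$, $n$, and $\partial_tn$. Each monomial has at most $j+1$ factors and at most $2j+|\alpha|$ derivatives. This proves the theorem.
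\end{proof}

\begin{Lemma}\label{Lshort}
There exists $t_0\in(0,1]$, independent of $\ell$, such that $T^*>t_0$ and every space-time derivative of $(u,n)$ is bounded on $[0,t_0]\times\RR^2$ uniformly in $\ell$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{Lshort}]
Let $q(t)=\|u\|_\infty+\|n\|_\infty+\|\nabla n\|_\infty$ and $\Gamma=e^{3+\kappa}+\sup_{\ell}q(0)$. As long as $t\le1$ and $q\le\Gamma$, Theorem~\ref{Tpoly} bounds all derivatives, and in particular $q(t)\le q(0)+Ct$. The lemma follows by continuity and \eqref{blowup}.
\end{proof}

\section{Global existence of a smooth bounded solution}\label{sec5}

Fix $T\ge1$. For a small $\epsilon>0$, to be chosen independently of $T$ and $\ell$, set
\[
R=e^{T^2/\epsilon^2}.
\]
We write $X\les Y$ if $X\le CR^{C\epsilon}Y$ with $C$ independent of $\epsilon$, $T$, and $\ell$. Since $R^\epsilon=e^{T^2/\epsilon}$, we have
\[
T+\log R+e^{CT}+e^{CT\sqrt{\log R}}\les1 .
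\]
Also, $R\ge e^{1/\epsilon^2}$, so that $X\les R^a$ implies $X<R^b$ whenever $a<b$ and $\epsilon$ is sufficiently small.

Let $\tau$ be the largest time in $[0,T]\cap[0,T^*)$ such that
\begin{equation}\label{boot}
\|u\|_\infty+\|n\|_\infty\le R^2,\qquad\|\nabla n\|_\infty\le R^3,\qquad\|\partial_tu\|_{(R)}\le R^2\qquad\text{on }I=[0,\tau].
\end{equation}
This time exists by \eqref{blowup}, and $\tau\ge t_0$ for small $\epsilon$ by Lemma~\ref{Lshort}. Theorem~\ref{Tpoly} with $\Gamma=R^4$ gives
\begin{equation}\label{rough}
\|\partial_t^j\partial^\alpha u\|_\infty+\|\partial_t^j\partial^\alpha n\|_\infty\le C_{j,\alpha}R^{A(1+j+|\alpha|)}\quad\text{on }I,\qquad A=208 .
\end{equation}
In particular, when \eqref{BG} is applied to $u$, $n$, $\nabla u$, or $\nabla n$, we may take $N=R^{3A}$, and the last term in \eqref{BG} is then bounded by a constant.

\begin{Theorem}\label{Tuniform}
If $\epsilon$ is sufficiently small, depending only on $\kappa$ and finitely many norms of $U_0$, then $\tau=T$.
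\end{Theorem}

The proof relies on three lemmas. The first one controls the attraction.

\begin{Lemma}\label{Lenergy}
On the interval $I$, we have
\begin{gather}
\|u\|_{(R)}+\|\nabla u\|_{(R)}+[n]_R\les R,\label{E1}\\
\sup_y\|u\|_{L^2(B(y,\sqrt R/2))}\les R^{1/2},\label{E2}\\
\|u\|_\infty+\|n\|_\infty\les R,\qquad\|nu\|_{(R)}\les R^{3/2},\qquad\|\nabla u\|_\infty+\|\nabla n\|_\infty\les R^2.\label{E3}
\end{gather}
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{Lenergy}]
Fix $y$, write $\theta=\theta_{R,y}$, and let
\[
\EE(t)=\int\theta^2\Bigl(|\nabla u|^2+\frac12\bigl(|\partial_tn|^2+|\nabla n|^2+n^2\bigr)\Bigr)dx,\qquad
\Phi(t)=R+\int_0^t\EE^{1/2}\,ds .
\]
We first estimate the interaction energy at a fixed time $t\in I$. Tile the plane by unit squares $Q$. Let $\theta_Q$ be the value of $\theta$ at the center of $Q$, and let $h_Q=\|n(t)\|_{L^\infty(Q)}$. By \eqref{BG},
\begin{equation}\label{hQ}
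\sum_Q\theta_Q^2h_Q^2\le C(\log R)\,\EE(t)+CR^2 .
\end{equation}
For $\lambda\ge1$, define
\[
g_Q(x)=\bigl(h_Q^{1/2}-\lambda\dist(x,Q)\bigr)_+,\qquad g=\sup_Qg_Q .
\]
Then $g^2\ge|n(t)|$ and $|\nabla g|\le\lambda$, while $g\le R$ by \eqref{boot}. The support of $g_Q$ has area at most $C(1+h_Q/\lambda^2)$ and lies within distance $R$ of $Q$, so that $\theta\le C\theta_Q$ on it. Using $h_Q\le\lambda^2+h_Q^2/\lambda^2$ and \eqref{hQ}, we get
\[
\int\theta^2g^2\,dx\le C\sum_Q\theta_Q^2\Bigl(h_Q+\frac{h_Q^2}{\lambda^2}\Bigr)\le C\lambda^2R^2+\frac{C\log R}{\lambda^2}\,\EE(t).
\]
We apply Lemma~\ref{Ltransport} on $[0,t]$ with this time-independent function $g$. Since the initial density is bounded,
\[
\int\theta^2|n(t)|\rho(t)\,dx\le\|\theta gu(t)\|_2^2\le C\int\theta^2g^2\,dx+32\lambda^2\Phi(t)^2 .
\]
Choosing $\lambda^2$ to be a large constant multiple of $\log R$ leads to
\begin{equation}\label{interaction}
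\int\theta^2|n(t)|\rho(t)\,dx\le\frac14\EE(t)+C(\log R)\,\Phi(t)^2 .
\end{equation}

The local conservation of energy reads
\[
\partial_t\Bigl(|\nabla u|^2+\frac12\bigl(|\partial_tn|^2+|\nabla n|^2+\kappa n^2\bigr)-n\rho\Bigr)=\Div\bigl(2\re(\partial_t\bar u\,\nabla u)+\partial_tn\,\nabla n\bigr).
\]
Together with the last bound in \eqref{boot}, it implies
\[
\frac{d}{dt}\Bigl(\EE-\int\theta^2n\rho\,dx\Bigr)\le\frac4R\|\partial_tu\|_{(R)}\EE^{1/2}+C\EE\le4R\,\EE^{1/2}+C\EE .
\]
Let $\EE_*(t)=\sup_{[0,t]}\EE$. The initial values of $\EE$ and $\int\theta^2|n|\rho\,dx$ are at most $CR^2$. Integrating in time and using \eqref{interaction}, we obtain
\[
\frac34\EE_*(t)\le C(\log R)\,\Phi(t)^2+C\EE_*(t)^{1/2}\Phi(t).
\]
Therefore, $\EE_*\le C(\log R)\Phi^2$, and so $\Phi'\le C\sqrt{\log R}\,\Phi$. We conclude that
\[
\Phi\le Re^{CT\sqrt{\log R}}\les R,\qquad \EE+\int\theta^2|n|\rho\,dx\les R^2,
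\]
uniformly in $y$. The bound on $\|u\|_{(R)}$ now follows from \eqref{schr}, which completes the proof of \eqref{E1}.

To prove \eqref{E2}, we use Lemma~\ref{Ltransport} with $g(x)=(\sqrt R-|x-y|)_+$ and $\lambda=1$. It gives $\|\theta gu(t)\|_2\le CR+4\Phi(t)\les R$, and $\theta g\ge\sqrt R/C$ on $B(y,\sqrt R/2)$.

The first bound in \eqref{E3} follows from \eqref{BG} and \eqref{E1}. For the second one, we have
\[
\|\theta nu\|_2^2\le\|n\|_\infty\int\theta^2|n|\rho\,dx\les R^3 .
\]
The Schr\"odinger equation and \eqref{boot} then give $\|\Delta u\|_{(R)}\les R^2$. By interior elliptic regularity, $\|u\|_{H^2(Q)}\les R^2$ for every unit square, and \eqref{BG} yields $\|\nabla u\|_\infty\les R^2$. Finally, $\|\nabla\rho\|_{(R)}\le2\|u\|_\infty\|\nabla u\|_{(R)}\les R^2$. Applying \eqref{kg} to $\nabla n$, we get $[\nabla n]_R\les R^2$, and then $\|\nabla n\|_\infty\les R^2$ by \eqref{BG}.
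\end{proof}

The bound $[\nabla n]_R\les R^2$ would only give $\|\partial_tn\|_\infty\les R^2$, which is not enough. We improve it using the local mass bound \eqref{E2}.

\begin{Lemma}\label{Lcone}
On the interval $I$, we have $\|\partial_tn\|_\infty\les R^{7/4}$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{Lcone}]
Let
\[
W(s)f(x)=\frac{s}{2\pi}\int_{|z|<1}\frac{f(x+sz)}{\sqrt{1-|z|^2}}\,dz
\]
be the propagator of the wave equation. With $f=\rho-\kappa n$, Duhamel's formula gives
\begin{equation}\label{duhamel}
\partial_tn(t)=W(t)\Delta n(0)+W'(t)\partial_tn(0)+\int_0^tW'(s)f(t-s)\,ds .
\end{equation}
Fix $x$. Differentiating the formula for $W$, we find
\begin{equation}\label{Wprime}
|W'(s)f(x)|\le\frac{1}{2\pi}\Bigl(\frac1sJ_s(|f|)+J_s(|\nabla f|)\Bigr),\qquad
J_s(h)=\int_{|z|<s}\frac{h(x+z)}{\sqrt{s^2-|z|^2}}\,dz .
\end{equation}
Since $J_s(1)=2\pi s$, the first two terms in \eqref{duhamel} are at most $CT$. Let $\eta=R^{-6}$. By \eqref{E3}, we have $\|f\|_\infty\les R^2$ and $\|\nabla f\|_\infty\les R^3$, and so the part $s\le\eta$ of the integral in \eqref{duhamel} is $\les1$.

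Next, we estimate $\rho$ on the circles $\Sigma_r=\partial B(x,r)$ with $r\le T$. Let $\chi$ be a cut-off function that equals $1$ on $B(x,T)$, vanishes outside $B(x,T+1)$, and satisfies $|\nabla\chi|\le2$. Integrating along the outgoing rays, we get
\[
\int_{\Sigma_r}\rho\,d\sigma\le\int|\nabla(\chi\rho)|\,dz\le C\int_{B(x,T+1)}\bigl(\rho+|u||\nabla u|\bigr)\,dz .
\]
For small $\epsilon$, we have $T+1\le\sqrt R/2$. Hence, \eqref{E1} and \eqref{E2} imply
\begin{equation}\label{trace}
\sup_{r\le T}\int_{\Sigma_r}\rho\,d\sigma\les R^{3/2}\qquad\text{on }I.
\end{equation}

Let $\eta\le s\le T$. Using polar coordinates and \eqref{trace}, we obtain
\[
\frac1sJ_s(|f|)\les\frac{R^{3/2}}{s}+R .
\]
For the other term in \eqref{Wprime}, consider two functions $a$ and $b$, and let $\beta^2=\sup_{r\le T}\int_{\Sigma_r}|a|^2d\sigma$. We use the Cauchy--Schwarz inequality on $\{|z|<s-\eta\}$ and the supremum norm on the remaining annulus. Since
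\[
\int_0^{s-\eta}\frac{dr}{s^2-r^2}\le\frac1s\log\frac{s}{\eta},\qquad
\int_{s-\eta<|z|<s}\frac{dz}{\sqrt{s^2-|z|^2}}\le2\pi\sqrt{2s\eta},
\]
we arrive at
\[
J_s(|a||b|)\les s^{-1/2}\beta\,\|b\|_{L^2(B(x,T))}+\eta^{1/2}\|ab\|_\infty .
\]
We apply this to $(a,b)=(u,\nabla u)$, for which $\beta\les R^{3/4}$, and to $(a,b)=(1,\nabla n)$, for which $\beta\les1$. By \eqref{E1} and \eqref{E3}, the result is $J_s(|\nabla f|)\les R^{7/4}s^{-1/2}$. Therefore,
\[
\int_\eta^{\max\{t,\eta\}}|W'(s)f(t-s)(x)|\,ds\les\int_\eta^T\bigl(R^{3/2}s^{-1}+R+R^{7/4}s^{-1/2}\bigr)\,ds\les R^{7/4},
\]
which proves the lemma.
\end{proof}

We now show that each time derivative of $u$ costs at most the factor $R^{7/4}$. Here we use a much wider weight, for which the flux is negligible because of \eqref{rough}. Set
\[
\mu=R^{7/4},\qquad N_*=R^{A+1},\qquad L=RN_* .
\]
The bound \eqref{gradient} with $N=N_*$ and $m$ sufficiently large, depending on $k$, combined with \eqref{rough}, gives
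\begin{equation}\label{softgrad}
\|\nabla\partial_t^ku\|_{(L)}\le CN_*\|\partial_t^ku\|_{(L)}+C_k\qquad\text{on }I,
\end{equation}
where the first constant is absolute. Indeed, the last term in \eqref{gradient} is at most $C_{k,m}LN_*R^{A(1+k)-m}$.

\begin{Lemma}\label{Lhier}
For every $k\ge0$, we have $\sup_I\|\partial_t^ku\|_{(L)}\les L\mu^k$, where the implicit constants depend on~$k$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{Lhier}]
Define
\[
\|f\|_{X^j}=\sup_y\Bigl(\int\theta_{L,y}(x)^2\,\|f(\cdot,x)\|_{H^j(I)}^2\,dx\Bigr)^{1/2}.
\]
Since $|I|\ge t_0$, we may apply \eqref{moser1} and \eqref{moser2} for each fixed $x$. Thus they hold with $X^j$ in place of $H^j$ and with the supremum norms taken over $I\times\RR^2$. Every derivative of $(u,n)$ at $t=0$ is bounded by a constant, and so its norm $\|\cdot\|_{(L)}$ is at most $CL$.

By \eqref{E1} and \eqref{window},
\begin{equation}\label{base}
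\sup_I\|u\|_{(L)}+\|n\|_{X^1}\les L,
\end{equation}
which contains the case $k=0$. Let $k\ge1$, and assume the assertion for all smaller orders. Then, by \eqref{moser1} and \eqref{E3},
\[
\|u\|_{X^j}\les L\mu^j,\qquad\|\rho\|_{X^j}\les RL\mu^j,\qquad 0\le j\le k-1 .
\]
Applying \eqref{kg} to $\partial_t^jn$ and using $R\le\mu$, we get
\begin{equation}\label{nfirst}
\|n\|_{X^j}\les L\mu^j,\qquad0\le j\le k .
\end{equation}
We claim that the top order bound improves to
\begin{equation}\label{nsecond}
R\,\|n\|_{X^k}\les L\mu^k .
\end{equation}
For $k=1$, this follows from \eqref{base}. Let $k\ge2$. The Schr\"odinger equation, \eqref{moser1}, \eqref{E3}, and \eqref{nfirst} give
\[
\|\Delta u\|_{X^{k-2}}\le\|u\|_{X^{k-1}}+\|nu\|_{X^{k-2}}\les L\mu^{k-1}+RL\mu^{k-2}\les L\mu^{k-1}.
\]
Integration by parts in $x$ yields $\|\nabla u\|_{X^j}^2\le C\|u\|_{X^j}(\|\Delta u\|_{X^j}+\|u\|_{X^j})$. Since $\mu^{1/2}\le R$, we obtain $\|\nabla u\|_{X^{k-2}}\les RL\mu^{k-2}$. Using \eqref{moser1} and \eqref{E3} again,
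\[
\|\nabla\rho\|_{X^{k-2}}\les R\,\|\nabla u\|_{X^{k-2}}+R^2\|u\|_{X^{k-2}}\les R^2L\mu^{k-2}.
\]
The estimate \eqref{kg} for $\nabla\partial_t^jn$, with $j\le k-2$, then shows that $\|\Delta n\|_{X^{k-2}}\les R^2L\mu^{k-2}$. We recover the two remaining time derivatives from the equation for $n$:
\[
\|n\|_{X^k}\le\|n\|_{X^1}+\|\Delta n-\kappa n+\rho\|_{X^{k-2}}\les R^2L\mu^{k-2}.
\]
As $R^3\le\mu^2$, this proves \eqref{nsecond}.

The function $w=\partial_t^ku$ satisfies
\[
i\partial_tw+\Delta w+nw=F,\qquad F=n\,\partial_t^ku-\partial_t^k(nu).
\]
By \eqref{moser2}, Lemma~\ref{Lcone}, \eqref{E3}, and \eqref{nsecond},
\[
\|F\|_{X^0}\les\mu\,\|u\|_{X^{k-1}}+R\,\|n\|_{X^k}\les L\mu^k .
\]
Finally, \eqref{schr} and \eqref{softgrad} imply
\[
\sup_I\|w\|_{(L)}\le C_kL+\frac{CT}{R}\sup_I\|w\|_{(L)}+T^{1/2}\|F\|_{X^0}.
\]
For small $\epsilon$, we have $CT/R\le1/2$, and the induction is complete.
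\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tuniform}]
Fix $k=40(A+2)$, so that $L^{2/k}=R^{1/20}$. By \eqref{softgrad} and Lemma~\ref{Lhier},
\[
\sup_I\|\nabla\partial_t^ku\|_{(R)}\le\sup_I\|\nabla\partial_t^ku\|_{(L)}\les L^2\mu^k .
\]
We interpolate this with \eqref{E1}, applying \eqref{LK} to $F=\nabla u$ in the norm $\|\cdot\|_{(R)}$. This gives
\[
\sup_I\|\nabla\partial_tu\|_{(R)}\les R\,L^{2/k}\mu=R^{14/5}.
\]
Let $\theta=\theta_{R,y}$. We multiply $\partial_tu=i(\Delta u+nu)$ by $\theta^2\partial_t\bar u$ and integrate by parts. With \eqref{boot}, \eqref{E1}, and \eqref{E3}, we find
\[
\|\theta\partial_tu\|_2^2\le\|\theta\nabla\partial_tu\|_2\|\theta\nabla u\|_2+\|\theta\partial_tu\|_2\Bigl(\frac2R\|\theta\nabla u\|_2+\|\theta nu\|_2\Bigr)\les R^{19/5}+R^{7/2}.
\]
Altogether, we have shown that on $I$,
\[
\|u\|_\infty+\|n\|_\infty\les R,\qquad\|\nabla n\|_\infty\les R^2,\qquad\|\partial_tu\|_{(R)}\les R^{19/10}.
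\]
Only finitely many constants were used, and none of them depends on $\epsilon$, $T$, or $\ell$. Thus we may fix $\epsilon$ so small that all three inequalities in \eqref{boot} are strict on $I$. Their left-hand sides are continuous in time, and $\tau<T^*$. Hence, $\tau<T$ would contradict the maximality of $\tau$.
\end{proof}

We turn to uniqueness and stability, now for solutions that need not decay.

\begin{Theorem}\label{Tunique}
Let $U$ and $\widetilde U$ be smooth bounded solutions on $[0,T]$, and let $\delta=\|U(0)-\widetilde U(0)\|_{C^1}$. Then, for every $m\ge0$,
\[
\sup_{[0,T]}\|U-\widetilde U\|_{C^m}\le C\delta^{1/2},
\]
where $C$ depends on $\kappa$, $T$, $m$, and an upper bound for the $C^{3m+4}$ norms of $U$ and $\widetilde U$ on $[0,T]$.
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{Tunique}]
We may assume that $\delta\le1$. The differences $v=u-\tilde u$ and $\phi=n-\tilde n$ satisfy
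\[
i\partial_tv+\Delta v+nv=-\phi\tilde u,\qquad\partial_t^2\phi-\Delta\phi+\kappa\phi=\bar uv+\bar v\tilde u .
\]
For an arbitrary $\Lambda\ge1$, let $D=\|v\|_{(\Lambda)}+[\phi]_\Lambda$. By \eqref{gradient} with $N=\Lambda$,
\[
\Lambda^{-1}\|\nabla v\|_{(\Lambda)}\le C\|v\|_{(\Lambda)}+C\Lambda^{-3}.
\]
Lemma~\ref{Llinear} therefore gives $D(t)\le C(\Lambda\delta+\Lambda^{-3})+C\int_0^tD\,ds$. By Gr\"onwall's lemma and \eqref{window},
\[
\|U-\widetilde U\|_{(1)}\le C(\Lambda\delta+\Lambda^{-3})\qquad\text{on }[0,T].
\]
If $\delta=0$, we let $\Lambda\to\infty$ and obtain $U=\widetilde U$. Otherwise, we take $\Lambda=\delta^{-1/4}$, which gives $\|U-\widetilde U\|_{(1)}\le C\delta^{3/4}$. Splitting at a frequency $N\geq1$ and using \eqref{bern}, we have
\[
\|f\|_{C^m}\le CN^{m+1}\|f\|_{(1)}+CN^{-2(m+1)}\|f\|_{C^{3m+2}}.
\]
The choice $f=U-\widetilde U$ and $N^{m+1}=\delta^{-1/4}$ completes the proof.
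\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Let $(u^\ell,n^\ell)$ be the solution with the datum \eqref{trunc}. By Theorem~\ref{Tuniform}, it exists on $[0,T]$ for every $T\ge1$. Since $R=e^{T^2/\epsilon^2}$, with $\epsilon$ independent of $T$ and $\ell$, the estimate \eqref{rough} gives \eqref{growth} for $(u^\ell,n^\ell)$ and $t\ge0$, uniformly in $\ell$.

By the Arzel\`a--Ascoli theorem, there is a sequence $\ell\to\infty$ along which these solutions converge, with all derivatives, locally uniformly on $[0,\infty)\times\RR^2$. The limit solves \eqref{kgs}--\eqref{data} and satisfies \eqref{growth}.

The system is invariant under $(u,n)(t)\mapsto(\bar u,n)(-t)$, so the same construction applies for $t\le0$. The two solutions join smoothly at $t=0$, because all time derivatives there are determined by the data. Uniqueness and \eqref{stab} follow from Theorem~\ref{Tunique} and \eqref{growth}.
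\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cap}]
Let $\mathcal H$ be the uniform closure of the set of translates of $U_0$. It is a compact abelian group, whose characters, restricted to the translations $y\in\RR^2$, have the form $e^{i\xi\cdot y}$ with $\xi\in G$. The translates of $U_0$ are bounded in $C^2$, so on them the $C^0$ and $C^1$ distances are uniformly equivalent.

By uniqueness, the flow commutes with translations. Thus \eqref{stab} shows that the map $U_0(\cdot+y)\mapsto U(t,y)$ is well-defined and extends to a continuous function on $\mathcal H$. Such a function is a uniform limit of linear combinations of characters. Hence, $U(t)$ is almost periodic with frequencies in $G$.
\end{proof}

\end{document}
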